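\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[tiny,compact]{titlesec}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{\textup{(\theenumi)}}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\vol}{vol}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\Ww}{\mathcal{W}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\As}{\mathrm{As}}
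\newcommand{\one}{\mathbf{1}}
\newcommand{\s}{\sigma}

\title{Galois self-dual cuspidal types via Whittaker models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\s$ be the Galois involution of a quadratic extension $F/F_0$ of
non-archimedean local fields whose residual characteristic $p$ is odd.
Anandavardhanan, Kurinczuk, Matringe, S\'echerre and Stevens proved that a
cuspidal representation of $\GL_n(F)$, with coefficients in an algebraically
closed field of characteristic other than $p$, is $\s$-self-dual exactly when
it is induced from a $\s$-self-dual Bushnell--Kutzko type. We derive this
theorem from the uniqueness of Whittaker models and the fact that an involution
of a set of odd cardinality has a fixed point. We then give short proofs of its
two applications, to Asai test vectors and to Asai root numbers.
\end{abstract}

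\section{Introduction}

\subsection{}

Fix a quadratic extension $F/F_0$ of non-archimedean local fields of residual
characteristic $p\neq2$, with Galois involution $\s$, and an algebraically
closed field $R$ of characteristic different from $p$. The involution $\s$
acts on $G=\GL_n(F)$ entry by entry. By the work of Bushnell and Kutzko
\cite{BK}, extended to the modular case in \cite{Vig,MS}, every cuspidal
$R$-representation $\pi$ of $G$ is compactly induced from an extended maximal
simple type $(J,\lambda)$, which $\pi$ determines up to conjugacy. We say that
$\pi$ \emph{contains} this type. Our purpose is to give a short proof of the
following result of Anandavardhanan, Kurinczuk, Matringe, S\'echerre and
Stevens \cite[Theorem 4.1]{AKMSS}.

\begin{theorem}[Theorem \ref{main}]\label{mainintro}
For a cuspidal $R$-representation $\pi$ of $G$, the following are equivalent:
\begin{enumerate}
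\item $\pi\circ\s$ is isomorphic to the contragredient $\pi^\vee$;
\item $\pi$ contains an extended maximal simple type $(J,\lambda)$ with
$\s(J)=J$ and $\lambda\circ\s\simeq\lambda^\vee$.
\end{enumerate}
\end{theorem}

This theorem underlies the study of distinguished cuspidal representations in
\cite{AKMSS,Sec}. The essentially tame case goes back to Murnaghan and Repka
\cite[Lemma 2.1]{MR}. The proof in \cite{AKMSS} builds a self-dual simple
character in three stages: successive approximation in the totally wild case,
tame lifting of endo-classes when the stratum generates a maximal subfield, and
transfer in general. Zou \cite{Zou1,Zou2} has followed the same strategy for
unitary and orthogonal involutions. We know of no other proof of
Theorem~\ref{mainintro}.

\subsection{}

Here is our argument. Let $N$ be the upper triangular unipotent subgroup of
$G$, and $\psi$ a non-degenerate character of $N$ which is inverted by $\s$.
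Consider the types in $\pi$ whose restriction to $J\cap N$ contains $\psi$.
Since $\pi$ has a unique Whittaker model, they form a single $N$-orbit. If
$\pi$ satisfies (i), then the operation
$(J,\lambda)\mapsto(\s(J),\lambda^\vee\circ\s)$ is an involution of this orbit.
As $N$ is a union of $\s$-stable pro-$p$-groups, the involution preserves a
finite subset whose cardinality is a power of $p$. It therefore has a fixed
point.

Apart from the fact that types are preserved by $\s$ and by duality, which is
read off their definition, this uses two classical theorems: the classification
of cuspidal representations by types, and the Gelfand--Kazhdan multiplicity one
theorem. Neither involves $\s$, and both are also used in \cite{AKMSS}. There
is no case distinction, and no use of endo-classes, tame lifting or the
intertwining of simple characters.

The two halves of the argument are not new. The uniqueness of the $N$-orbit is
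due to Bushnell and Henniart \cite[Proposition 1.6]{BH}. The parity count is
that of \cite[Lemma 5.2]{AKMSS}, which is modelled on Stevens
\cite[Lemma 2.1]{St}. The two are even combined in
\cite[Proposition 5.3]{AKMSS}, in order to move a type \emph{already known to
be $\s$-self-dual} into good position with respect to $\psi$. Our observation
is that no such type is needed to begin with: if the involution is made to act
on the set of types, rather than on the cosets of one $\s$-stable group, the
count itself proves existence.

\subsection{}

Now take $R=\CC$, and call $\pi$ \emph{distinguished} if it has a non-zero
linear form invariant under $\GL_n(F_0)$. The type found above is already in
good position with respect to $\psi$, and we use it to reprove
\cite[Theorems 1.1 and 1.2]{AKMSS}. The Asai integrals $I_\As$ and the factors
$L_\As$, $\epsilon_\As$ are defined in Sections \ref{sec:test} and
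\ref{sec:root}, and $\oo_0$ is the ring of integers of $F_0$.

\begin{theorem}[Theorem \ref{test} and Corollary \ref{testcor}]
Suppose that some unramified twist of the cuspidal representation $\pi$ is
distinguished. There are an explicit function $W$ in the $\psi$-Whittaker model
of $\pi$ and an explicit lattice $\Lambda$ in $F_0^n$ such that
\[
I_\As(s,\one_\Lambda,W)=L_\As(s,\pi).
\]
For a suitable choice of $\psi$, one has $\Lambda=\oo_0^n$.
\end{theorem}

The character $\psi$ is adjusted in \cite[Lemma 6.8]{AKMSS} as well, and
Remark \ref{necessary} shows that this cannot be avoided.

\begin{theorem}[Theorem \ref{root}]
If $\pi$ is cuspidal and distinguished, then
$\epsilon_\As(s,\pi,\psi_0,\delta)=\vol(\Lambda)^{2s-1}$. In particular, the
Asai root number $\epsilon_\As(1/2,\pi,\psi_0,\delta)$ equals $1$.
\end{theorem}

As in \cite{AKMSS}, which follows \cite{KM} on this point, the test vector is
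the Whittaker function of Paskunas and Stevens \cite{PS}, and a theorem of Ok
\cite{Ok} is used. However, by integrating directly over the $\s$-fixed points
of $J$, we avoid the classification of $\s$-self-dual types, the dichotomy
theorem and the results of \cite{Sec} on unramified twists.

We do not revisit the finer results of \cite[Section 4]{AKMSS} on simple
strata, which none of the above theorems requires, nor the global comparison
with the Langlands--Shahidi factors in \cite[Section 9]{AKMSS}, which does not
depend on types. References to \cite{AKMSS} follow the numbering of the arXiv
version.

\section{Notation}\label{sec:not}

We keep $F/F_0$, $\s$, $R$, $G$ and $N$ as above. We write $\pp$ for the maximal
ideal of the ring of integers $\oo$ of $F$, and $Z$ for the centre of $G$. For a
subgroup $H$ of $G$, we put $H^\s=H\cap\GL_n(F_0)$. Representations are smooth,
cuspidal representations are irreducible, and $\ind$ denotes compact induction.
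A representation $\rho$ of a subgroup $H$ of $G$ is \emph{$\s$-self-dual} if
$\s(H)=H$ and $\rho\circ\s\simeq\rho^\vee$.

For $k\geqslant0$, let
\[
N_k=\{u\in N : u_{ij}\in\pp^{-k(j-i)}\text{ for all }i<j\}.
\]
This is a conjugate of $N\cap\GL_n(\oo)$ by a diagonal matrix. The $N_k$ thus
form an increasing sequence of $\s$-stable open pro-$p$-subgroups of $N$, with
union $N$. In particular every compact subgroup of $N$ is a pro-$p$-group, so
its representations over $R$ are semisimple.

We fix a non-degenerate character $\psi:N\to R^\times$ such that
$\psi\circ\s=\psi^{-1}$ (equivalently, trivial on $N^\s$). For example, given a
non-trivial character $\psi_0$ of $F_0$ and $\delta\in F^\times$ with
$\s(\delta)=-\delta$, one may take
\begin{equation}\label{psi}
\psi(u)=\psi_0\bigl(\tr_{F/F_0}(\delta(u_{1,2}+\dots+u_{n-1,n}))\bigr).
\end{equation}

\section{Preliminaries on types and Whittaker models}

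\subsection{Types}

By a \emph{type} we mean an extended maximal simple type $(J,\lambda)$ in $G$,
the representation $\lambda$ being taken up to isomorphism. The group $J$ is
open, contains $Z$ and is compact modulo $Z$, and $\lambda$ is irreducible and
finite-dimensional. The elements of $J$ whose determinant is a unit form a
compact group, so $J\cap N$ is compact. The group $G$ acts on types by
\[
g\cdot(J,\lambda)=(gJg^{-1},{}^g\lambda),\qquad
{}^g\lambda(y)=\lambda(g^{-1}yg),
\]
and $(J,\lambda)$ is fixed by $J$.

\begin{proposition}[{\cite[6.2, 8.4]{BK}, \cite[Theorem 3.11]{MS}}]\label{BK}
The map $(J,\lambda)\mapsto\ind_J^G\lambda$ induces a bijection from
$G$-conjugacy classes of types to isomorphism classes of cuspidal
representations of $G$.
\end{proposition}

The definition of types enters only through the following standard remark.

\begin{lemma}\label{stable}
If $\pi$ contains the type $(J,\lambda)$, then $(\s(J),\lambda\circ\s)$ and
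$(J,\lambda^\vee)$ are types, contained in $\pi\circ\s$ and $\pi^\vee$
respectively.
\end{lemma}

\begin{proof}
Types are defined using a character of $F$ trivial on $\pp$ but not on $\oo$.
As $F/F_0$ is tame, we may take it to be $\s$-invariant. A type is then an
extension to $J=F[\beta]^\times J(\fa,\beta)$ of a representation
$\kappa\otimes\rho$ of $J(\fa,\beta)$. Here $[\fa,\beta]$ is a maximal simple
stratum ($\beta=0$ in level zero), $\kappa$ is a $\beta$-extension lying over a
simple character $\theta$, and $\rho$ is inflated from a cuspidal
representation of a finite general linear group. By transport of structure,
$\s$ carries these data to data of the same kind for $[\s(\fa),\s(\beta)]$.
Likewise $\theta^{-1}$, $\kappa^\vee$, $\rho^\vee$ are data of the same kind
for $[\fa,-\beta]$, which defines the same groups as $[\fa,\beta]$. So both
pairs are types. Clearly the first induces $\pi\circ\s$. The second induces an
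irreducible representation having a non-zero invariant pairing with $\pi$,
which is therefore $\pi^\vee$.
\end{proof}

\subsection{Generic types}

\begin{proposition}[{\cite{GK}, \cite[III.5.10]{Vig}}]\label{GK}
If $\pi$ is a cuspidal representation of $G$, then $\Hom_N(\pi,\psi)$ has
dimension $1$.
\end{proposition}

The references treat $R=\CC$ and $R=\overline{\mathbf{F}}_\ell$, and the
general case follows by extension of scalars. Indeed, after an unramified twist,
which does not affect the restriction to $N$, the central character of $\pi$
has finite order. Then $\pi$ is defined over the algebraic closure of the prime
field \cite[II.4]{Vig}, and $(N,\psi)$-coinvariants commute with extension of
scalars.

A type $(J,\lambda)$ is called \emph{generic} if
$\Hom_{J\cap N}(\lambda,\psi)\neq0$. We include the proof of the next lemma,
which is valid over any $R$.

\begin{lemma}[{\cite[Proposition 1.6]{BH}}]\label{orbit}
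The generic types contained in a cuspidal representation $\pi$ form exactly one
$N$-orbit.
\end{lemma}

\begin{proof}
Let $(J,\lambda)$ be a type in $\pi$. By Proposition \ref{BK}, the types in
$\pi$ are the $g\cdot(J,\lambda)$ with $g\in G$. The Mackey formula and
Frobenius reciprocity give
\[
\Hom_N(\pi,\psi)\simeq
\prod_{g\in N\backslash G/J}\Hom_{gJg^{-1}\cap N}({}^g\lambda,\psi).
\]
By Proposition \ref{GK}, exactly one factor is non-zero. So the set of $g$ for
which $g\cdot(J,\lambda)$ is generic is a single double coset $Ng_0J$.
\end{proof}

\section{The existence of $\s$-self-dual types}

\begin{theorem}\label{main}
A cuspidal representation $\pi$ of $G$ is $\s$-self-dual if and only if it
contains a $\s$-self-dual type. In that case, the type may be chosen generic.
\end{theorem}

\subsection{Proof of the theorem}

For a type $x=(J,\lambda)$, put
\[
x^*=(\s(J),\lambda^\vee\circ\s).
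\]
By Lemma \ref{stable}, this is a type, and if $\pi$ contains $x$ then
$\pi^\vee\circ\s$ contains $x^*$. We have
\begin{equation}\label{star}
x^{**}=x,\qquad (g\cdot x)^*=\s(g)\cdot x^*\quad(g\in G),
\end{equation}
and $x$ is $\s$-self-dual precisely when $x^*=x$. Hence, if $\pi$ contains a
$\s$-self-dual type, then $\pi\simeq\pi^\vee\circ\s$.

Conversely, suppose that $\pi\simeq\pi^\vee\circ\s$, and let $x=(J,\lambda)$ be
a generic type in $\pi$. Then $\pi$ contains $x^*$. Moreover $x^*$ is generic.
Indeed, since $\s(N)=N$ and $\psi\circ\s=\psi^{-1}$, we have
\[
\Hom_{\s(J)\cap N}(\lambda^\vee\circ\s,\psi)
=\Hom_{J\cap N}(\lambda^\vee,\psi^{-1})
\simeq\Hom_{J\cap N}(\psi,\lambda),
\]
and the last space is non-zero because $\lambda$ is semisimple on the
pro-$p$-group $J\cap N$.

By Lemma \ref{orbit}, we thus have $x^*=u\cdot x$ for some $u\in N$. Choose $k$
such that $u\in N_k$, and consider the orbit $Y=N_k\cdot x$. It is stable under
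$*$, since $(v\cdot x)^*=\s(v)u\cdot x$ for $v\in N_k$ by \eqref{star}. The
stabilizer of $x$ in the pro-$p$-group $N_k$ contains the open subgroup
$J\cap N_k$, so the cardinality of $Y$ is a power of $p$, hence odd. The
involution $*$ therefore fixes an element of $Y$, and this element is a generic
$\s$-self-dual type in $\pi$. \qed

\subsection{Complements}

Theorem \ref{mainintro} is now proved. We add a uniqueness statement, found in
\cite[Proposition 5.5]{AKMSS}, and a lemma which will serve again.

\begin{lemma}\label{sqrt}
Let $S$ be a closed subgroup of $N$, and let $u\in N$ satisfy
$u^{-1}\s(u)\in S$. Then $uS$ meets $N^\s$.
\end{lemma}

\begin{proof}
The element $z=u^{-1}\s(u)$ satisfies $\s(z)=z^{-1}$. So it topologically
generates an abelian pro-$p$-subgroup of $S$, on which $\s$ acts by inversion.
As $p$ is odd, this subgroup contains an element $y$ with $y^2=z$, and
$\s(uy)=uzy^{-1}=uy$.
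\end{proof}

\begin{corollary}
Any two generic $\s$-self-dual types in $\pi$ are conjugate under $N^\s$.
\end{corollary}

\begin{proof}
Write them as $x$ and $u\cdot x$, with $u\in N$. Then $\s(u)\cdot x=u\cdot x$ by
\eqref{star}. Apply Lemma \ref{sqrt} to the stabilizer of $x$ in $N$, which is
open and hence closed.
\end{proof}

\begin{remark}
The proof of Theorem \ref{main} applies to any involution of $G$ which takes
types to types, stabilizes each $N_k$ and inverts $\psi$. Conjugation by
$\diag(1,-1,1,\dots)$ is an example.
\end{remark}

\section{Whittaker functions of distinguished representations}

From now on $R=\CC$. Let $q$ be the cardinality of the residue field of $F_0$
and $|\cdot|_0$ its normalized absolute value, and put $\nu(h)=|\det h|_0$ for
$h\in G^\s$. Let $\eta$ be the row vector $(0,\dots,0,1)$, and $P$ its
stabilizer in $G$.

\subsection{Linear forms}

Let $\pi$ be a distinguished cuspidal representation of $G$, which we identify
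with its Whittaker model $\Ww(\pi,\psi)$. Its central character is trivial on
$F_0^\times$, hence unitary. Each $W\in\Ww(\pi,\psi)$ has compact support
modulo $ZN$ \cite[Corollary 5.19]{BZ}. By the Iwasawa decomposition, its
restriction to $G^\s$ has compact support modulo $Z^\s N^\s$, and its
restriction to $P^\s$ has compact support modulo $N^\s$. We need the following
known facts.

\begin{proposition}\label{Ok}
Let $\pi'$ be a distinguished irreducible representation of $G$.
\begin{enumerate}
\item {\rm(\cite[Proposition 12]{Fli91}, \cite[Theorem 4.1]{Sec})}
It is $\s$-self-dual.
\item {\rm(\cite[Theorem 3.1.2]{Ok}, see \cite[Proposition 2.1]{Mat})}
Every $P^\s$-invariant linear form on $\pi'$ is $G^\s$-invariant.
\end{enumerate}
\end{proposition}

By (i) and Theorem \ref{main}, we may fix a generic $\s$-self-dual type
$(J,\lambda)$ in $\pi$. Define a positive divisor $f$ of $n$ by
\[
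\nu(J^\s)=q^{f\ZZ}.
\]
Since $J$ is compact modulo $Z$, the eigenvalues of an element of $J$ all have
the same absolute value. An element of $P$ has the eigenvalue $1$. So
$K=J^\s\cap P$ is a compact group, on which $\nu$ is trivial. Haar measures on
$K$ and on $J\cap N$ are given total mass $1$.

\subsection{The Paskunas--Stevens function}

Let $W_\lambda$ be the function on $G$ which vanishes outside $NJ$ and is given
there by
\[
W_\lambda(uj)=\psi(u)\int_{J\cap N}\psi(v)^{-1}\tr\lambda(jv)\,dv,
\qquad u\in N,\ j\in J.
\]
The group $J$ has a normal pro-$p$-subgroup $H^1$ on which $\lambda$ is a
multiple of a simple character $\theta$. (In \cite{PS} the average is taken
over $(J\cap N)H^1$, which for this reason gives the same function.)

\begin{proposition}[{\cite[Theorem 5.8]{PS}}]\label{PS}
The function $W_\lambda$ lies in $\Ww(\pi,\psi)$. Its restriction to $P$ has
support $N(H^1\cap P)$, and $W_\lambda(uh)=\psi(u)\theta(h)$ for $u\in N$ and
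$h\in H^1\cap P$.
\end{proposition}

\begin{lemma}\label{support}
One has $NJ\cap G^\s=N^\s J^\s$, and hence $NJ\cap P^\s=N^\s K$.
\end{lemma}

\begin{proof}
If $uj$ is fixed by $\s$, with $u\in N$ and $j\in J$, then
$u^{-1}\s(u)=j\s(j)^{-1}$ lies in $J\cap N$. By Lemma \ref{sqrt} we may change
the decomposition so that $u\in N^\s$, and then $j\in J^\s$.
\end{proof}

\begin{proposition}\label{average}
\leavevmode
\begin{enumerate}
\item The integral $\int_KW_\lambda(kj)\,dk$ is a positive number $a$,
independent of $j\in J^\s$.
\item If $t\in\CC$ and $\Hom_{G^\s}(\pi,\nu^{-t})\neq0$, then $q^{-ft}=1$.
\end{enumerate}
\end{proposition}

\begin{proof}
As $\lambda$ is unitary and $\s$-self-dual, $\s$ carries $\tr\lambda$ to its
complex conjugate. The same is true of $\psi$, hence of $W_\lambda$. So
$W_\lambda$ is real on $G^\s$. By Proposition \ref{PS}, its non-zero values on
$P$ are roots of unity of $p$-power order. Since $p$ is odd, it takes only the
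values $0$ and $1$ on $K$. As $W_\lambda(1)=1$, the number
$a=\int_KW_\lambda(k)\,dk$ is positive.

Now let $t$ be as in (ii). The twist of $\pi$ by an unramified character
extending $\nu^t$ is distinguished, and
\[
\ell_t(W)=\int_{N^\s\backslash P^\s}W(y)\nu(y)^t\,dy
\]
(with $dy$ right invariant) is a $P^\s$-invariant form on this twist.
Proposition \ref{Ok}(ii) gives $\ell_t(\pi(h)W)=\nu(h)^{-t}\ell_t(W)$ for all
$h\in G^\s$. For $j\in J^\s$, the function $\pi(j)W_\lambda$ is supported in
$NJ$. By Lemma \ref{support}, the value $\ell_t(\pi(j)W_\lambda)$ is thus a
fixed positive multiple of $\int_KW_\lambda(kj)\,dk$. Therefore
\[
\int_KW_\lambda(kj)\,dk=\nu(j)^{-t}a,\qquad j\in J^\s.
\]
Taking $t=0$ gives (i). For general $t$, comparison with (i) shows that $\nu^t$
is trivial on $J^\s$, which is (ii).
\end{proof}

\section{Test vectors for the Asai $L$-function}\label{sec:test}

\subsection{The integrals and their poles}

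For a cuspidal representation $\pi$, a function $W\in\Ww(\pi,\psi)$ and
$\Phi\in C_c^\infty(F_0^n)$, the Asai integral \cite{Fli88,Kab} is
\[
I_\As(s,\Phi,W)=\int_{N^\s\backslash G^\s}W(h)\Phi(\eta h)\nu(h)^s\,dh.
\]
It converges for $\mathrm{Re}(s)$ large, to a rational function of $q^{-s}$.
These functions span a fractional ideal of $\CC[q^s,q^{-s}]$, and
$L_\As(s,\pi)$ is its generator of the form $1/Q(q^{-s})$, with $Q$ a
polynomial and $Q(0)=1$.

Let $\pi$ and $(J,\lambda)$ be as in the previous section. The first assertion
of the next lemma is the usual analysis of exceptional poles (compare
\cite{Kab,Mat}).

\begin{lemma}\label{poles}
The function $(1-q^{-ns})I_\As(s,\Phi,W)$ lies in $\CC[q^s,q^{-s}]$. Its value
at a point $t$ such that $q^{-nt}=1$ is $\Phi(0)\Pp_t(W)$, where
\[
\Pp_t(W)=\int_{Z^\s N^\s\backslash G^\s}W(h)\nu(h)^t\,dh.
\]
Moreover, $(1-q^{-fs})I_\As(s,\Phi,W)$ lies in $\CC[q^s,q^{-s}]$.
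\end{lemma}

\begin{proof}
Give $\oo_0^\times$ volume $1$ and use the corresponding quotient measure. Then
\[
I_\As(s,\Phi,W)=\int_{Z^\s N^\s\backslash G^\s}W(h)\nu(h)^s
\int_{F_0^\times}\Phi(z\eta h)|z|_0^{ns}\,d^\times z\,dh.
\]
The outer integral is a finite sum. As $\Phi(z\eta h)=\Phi(0)$ for small $z$,
the inner integral differs from $\Phi(0)/(1-q^{-ns})$ by an element of
$\CC[q^s,q^{-s}]$. This proves the first two assertions. It follows that any
pole $t$ of $I_\As(s,\Phi,W)$ is simple, and that $\Pp_t$ is then a non-zero
element of $\Hom_{G^\s}(\pi,\nu^{-t})$. Proposition \ref{average}(ii) gives
$q^{-ft}=1$.
\end{proof}

\subsection{The lattice}

Put $J^+=\{j\in J^\s:\nu(j)\leqslant1\}$, and let $\Lambda$ be the
$\oo_0$-submodule of $F_0^n$ generated by $\eta J^+$. The set $J^+$ is open in
$G^\s$, and consists of the products of a non-zero element of $\oo_0$ and an
element of the compact set $\{j\in J^\s:q^{-n}<\nu(j)\leqslant1\}$. So
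$\Lambda$ is open and bounded: it is a lattice.

\begin{lemma}\label{lattice}
For $j\in J^\s$, one has $\eta j\in\Lambda$ if and only if $j\in J^+$.
\end{lemma}

\begin{proof}
One implication holds by definition. Suppose that $\eta j\in\Lambda$. The
lattice $\Lambda j$ is generated by $\eta J^+j=\eta jJ^+$, and $\Lambda$ is
stable under $J^+$. Hence $\Lambda j\subseteq\Lambda$, which forces
$\nu(j)\leqslant1$.
\end{proof}

\subsection{The computation}

\begin{theorem}\label{test}
Let $\pi$ be a distinguished cuspidal representation of $G$. For a suitable
normalization of the invariant measure on $N^\s\backslash G^\s$, one has
\[
I_\As(s,\one_\Lambda,W_\lambda)=\frac1{1-q^{-fs}}=L_\As(s,\pi).
\]
\end{theorem}

\begin{proof}
By Lemma \ref{support}, the integrand is supported on
$N^\s\backslash N^\s J^\s\simeq(N\cap J^\s)\backslash J^\s$. As $N\cap J^\s$ is
compact, we may integrate over $J^\s$ instead, against a Haar measure $dj$. We
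apply Lemma \ref{lattice}, then the invariance of $J^+$ and $\nu$ under left
translation by $K$, then Proposition \ref{average}(i):
\[
I_\As(s,\one_\Lambda,W_\lambda)
=\int_{J^+}W_\lambda(j)\nu(j)^s\,dj
=\int_{J^+}\int_KW_\lambda(kj)\,dk\;\nu(j)^s\,dj
=a\int_{J^+}\nu(j)^s\,dj.
\]
The last integral is a positive multiple of $\sum_{i\geqslant0}q^{-ifs}$. This
gives the first equality. By Lemma \ref{poles}, the function $1/(1-q^{-fs})$
then generates the ideal spanned by all the Asai integrals, which gives the
second.
\end{proof}

\begin{corollary}\label{testcor}
Let $\pi$ be a distinguished cuspidal representation of $G$, and $\chi$ an
unramified character of $G$. Then
$I_\As(s,\one_\Lambda,\chi W_\lambda)=L_\As(s,\chi\pi)$. Moreover, $\psi$ and
$(J,\lambda)$ may be chosen so that $\Lambda=\oo_0^n$.
\end{corollary}

\begin{proof}
If $\chi$ restricts to $\nu^t$ on $G^\s$, twisting by $\chi$ replaces $s$ by
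$s+t$ in all the integrals. The first assertion follows.

By the Iwasawa decomposition, there is an upper triangular $b\in G^\s$ with
$\Lambda b=\oo_0^n$. Lemma~\ref{lattice}, applied to central elements, gives
$\Lambda\cap F_0\eta=\oo_0\eta$. So the last diagonal entry of $b$ is a unit,
and we may scale $b$ so that $\eta b=\eta$. The type $b^{-1}\cdot(J,\lambda)$
is $\s$-self-dual, and generic for the character $u\mapsto\psi(bub^{-1})$,
which is non-degenerate and trivial on $N^\s$. Its lattice is generated by
$\eta b^{-1}J^+b=\eta J^+b$, so it equals $\Lambda b=\oo_0^n$.
\end{proof}

\section{Asai root numbers}\label{sec:root}

We now take $\psi$ as in \eqref{psi}. Give $F_0^n$ the Haar measure which is
self-dual for $\psi_0$, and write $\widehat\Phi$ for the Fourier transform of
$\Phi$. Let $w$ be the antidiagonal permutation matrix. For
$W\in\Ww(\pi,\psi)$, the function $\widetilde W(g)=W(w\,{}^tg^{-1})$ lies in
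$\Ww(\pi^\vee,\psi^{-1})$. The Asai epsilon factor is the unit
$\epsilon(s)=\epsilon_\As(s,\pi,\psi_0,\delta)$ of $\CC[q^s,q^{-s}]$ defined by
the functional equation \cite[Theorem 3]{Kab}:
\begin{equation}\label{FE}
\frac{I_\As(1-s,\widehat\Phi,\widetilde W)}{L_\As(1-s,\pi^\vee)}
=\epsilon(s)\,\frac{I_\As(s,\Phi,W)}{L_\As(s,\pi)}.
\end{equation}

\begin{theorem}\label{root}
If $\pi$ is a distinguished cuspidal representation of $G$, then
\[
\epsilon_\As(s,\pi,\psi_0,\delta)=\vol(\Lambda)^{2s-1}.
\]
In particular $\epsilon_\As(1/2,\pi,\psi_0,\delta)=1$.
\end{theorem}

\begin{proof}
Composition with $\s$ is a bijection from $\Ww(\pi^\vee,\psi^{-1})$ to
$\Ww(\pi,\psi)$ which does not change restrictions to $G^\s$. In \eqref{FE} we
may therefore replace $\pi^\vee$ by $\pi$, and $\widetilde W$ by
$W^\dagger=\widetilde W\circ\s\in\Ww(\pi,\psi)$. Take $\Phi=\one_\Lambda$ and
$W=W_\lambda$, so that $I_\As(s,\Phi,W)=L_\As(s,\pi)$. We have
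$W^{\dagger\dagger}=W$ and, as $\Phi$ is even, $\widehat{\widehat\Phi}=\Phi$.
Applying \eqref{FE} twice gives $\epsilon(s)\epsilon(1-s)=1$, so
$\epsilon(1/2)=\pm1$.

The map $h\mapsto w\,{}^th^{-1}w$ is an involution of $G^\s$ stabilizing
$Z^\s N^\s$, so it preserves the invariant measure on
$Z^\s N^\s\backslash G^\s$. Hence
$\Pp_0(W^\dagger)=\Pp_0(\pi(w)W)=\Pp_0(W)$. This number is non-zero by Lemma
\ref{poles}, since $I_\As(s,\Phi,W)$ has a pole at $0$. By \eqref{FE} and the
same lemma,
\[
\epsilon(1)=\lim_{s\to0}
\frac{I_\As(s,\widehat\Phi,W^\dagger)}{I_\As(s,\Phi,W)}
=\frac{\widehat\Phi(0)\,\Pp_0(W^\dagger)}{\Phi(0)\,\Pp_0(W)}
=\vol(\Lambda).
\]
Finally, $\epsilon(s)=\epsilon(1/2)\,q^{m(s-1/2)}$ for some $m\in\ZZ$. As
$\epsilon(1)$ is positive, we get $\epsilon(1/2)=1$ and
$q^{m/2}=\vol(\Lambda)$.
\end{proof}

\begin{remark}\label{necessary}
The proof applies to any lattice $\Lambda'$ such that
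$I_\As(s,\one_{\Lambda'},W)=L_\As(s,\pi)$ for some $W\in\Ww(\pi,\psi)$, and
shows that $\vol(\Lambda')=\vol(\Lambda)$. Replacing $\delta$ by $c\delta$,
with $c\in F_0^\times$, conjugates $\psi$ by $b=\diag(c^{n-1},\dots,c,1)$ and
replaces $\Lambda$ by $\Lambda b$, whose volume is
$|c|_0^{n(n-1)/2}\vol(\Lambda)$. For $n\geqslant2$, the lattice $\oo_0^n$ thus
cannot serve for every $\psi$.
\end{remark}

\end{document}
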